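\documentclass[a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Vecs}{\mathsf{Vec}_{\Fb}}
\newcommand{\Ch}{\mathrm{Ch}_{\Fb}}
\numberwithin{equation}{section}

\title[Decomposing middle-exact bipersistence modules]{Decomposing middle-exact
bipersistence modules using linear algebra}
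\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Hem. It states that three
properties of a pointwise finite-dimensional module over $[0,\infty]^2$ are
equivalent: being middle-exact, splitting into a degree 1 part and a codegree 1
part, and being the zeroth homology of a homotopy degree 1 functor. Our main
observation is that, in a middle-exact module, a nonzero vector at the origin
that vanishes on a maximal subset of the two axes generates a direct summand.
The proof uses no prior decomposition theorem, and only the vector space at the
origin has to be finite-dimensional.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A \emph{bipersistence module} is a diagram of vector spaces indexed by a product
of two total orders. It is \emph{middle-exact} if every rectangle in the
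indexing poset gives a three-term sequence that is exact at its middle term, as
in a Mayer--Vietoris sequence. Such modules occur in the study of the interlevel
sets of a real-valued function \cite{CdSM}. Cochoy and Oudot \cite{CO} showed
that the pointwise finite-dimensional (p.f.d.) ones over $\mathbb{R}^2$ are
direct sums of \emph{block modules}. Botnan and Crawley-Boevey \cite{BCB} gave a
shorter proof that covers any two total orders, and Lebovici, Lerch and Oudot
\cite{LLO} extended the result to more parameters.

In \cite[Theorem 6.9]{Hem}, Hem characterized the p.f.d.\ middle-exact modules
over $[0,\infty]^2$ in the language of functor calculus. His proof has two
substantial steps. The first splits off the kernel of the map from the module to
its degree 1 approximation. For this, the kernel is written as a Kan extension
from the two axes, and its restriction to the axes is decomposed into intervals
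by \cite[Theorem 1.1 and Lemma 5.3]{BCB}. These results rest on the existence of
decompositions into indecomposables, on the one-parameter structure theorem, and
on the representation theory of quivers of type $A$. The second step lifts both
summands to chain complexes. It uses (co)fibrant replacements of diagrams and
the approximation theorems of poset calculus \cite{HemCocalculus}.

\subsection{Main contributions}

We prove Hem's theorem without any of these tools, and under a weaker finiteness
assumption. The terms in the statement are defined in Section~\ref{sec:prelim}.

\begin{theorem*}[Theorem~\ref{thm:main}]
Suppose that $F \colon [0,\infty]^2 \to \Vecs$ is p.f.d., or merely that
$\dim F(0,0) < \infty$. Then these three conditions are equivalent.
\begin{description}
  \item[(i)] $F$ is middle-exact.
  \item[(ii)] $F \cong K \oplus D$, where $K$ is codegree 1 and $D$ is degree 1.
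  \item[(iii)] $F \cong H_0 \circ \widehat F$ for some homotopy degree 1 functor
  $\widehat F \colon [0,\infty]^2 \to \Ch$.
\end{description}
\end{theorem*}

The splitting is an induction on $\dim F(0,0)$. We choose a nonzero vector in
$F(0,0)$ that vanishes on a maximal subset of the axes. One application of
middle exactness shows that its support is a rectangle, and the vector therefore
generates a codegree 1 summand. When nothing is left at the origin, the
remaining module is degree 1. For the lift to chain complexes, we write down two
complexes with two terms each. Apart from linear algebra, the proof uses only
the basic properties of mapping cones.

The closest earlier argument is \cite[Lemma 5.5]{BCB}, which also splits off a
rectangle by means of middle exactness. There the generator comes from an
interval decomposition along two rays. On finite grids, such a summand is
generated by a lift to the least point in \cite[Lemma 3.4]{Gen}, and \cite{LLO}
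proceeds by a reduction to the finite case. What we add is the extremal choice
in Lemma~\ref{lem:rectangle}, which needs neither a previous decomposition nor a
discretization. It is in the spirit of the classical fact that two flags have a
common adapted basis.

The other ingredients are known. The complement in Lemma~\ref{lem:summand} is
constructed as in \cite[Lemma 2.1]{BCB}. The complexes in
Proposition~\ref{prop:lift} are the usual models for a homotopy pushout and a
homotopy pullback, and so are explicit versions of the approximations used in
\cite[Section 5]{Hem}. The implication (iii)~$\Rightarrow$~(i) is the same
Mayer--Vietoris argument as in \cite{Hem}.

As in \cite{Hem}, block decomposability follows as a corollary. We do not treat
the results of that paper on three or more parameters.

\subsection{Notation}

Fix a field $\Fb$. We write $\Vecs$ for the category of $\Fb$-vector spaces, and
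$\Ch$ for the category of unbounded chain complexes over $\Fb$. Throughout,
$P = [0,\infty]^2$ with the product order, and $o = (0,0)$. The meet $p \wedge q$
and join $p \vee q$ are the coordinatewise minimum and maximum. A \emph{module}
is a functor $F \colon P \to \Vecs$. For $u \in F(p)$ and $q \ge p$, we write
$u_q$ for the image of $u$ in $F(q)$.

\section{Preliminaries on (co)degree 1 functors}\label{sec:prelim}

In this section, we express all the conditions of the theorem in terms of one
sequence. Given a functor $F$ from $P$ to $\Vecs$ or $\Ch$, and points
$p,q \in P$, consider
\begin{equation}\label{eq:seq}
  0 \longrightarrow F(p \wedge q) \xrightarrow{\ \alpha\ } F(p) \oplus F(q)
  \xrightarrow{\ \delta\ } F(p \vee q) \longrightarrow 0,
\end{equation}
where $\alpha(u) = (u_p,u_q)$ and $\delta(a,b) = a_{p \vee q} - b_{p \vee q}$.

\subsection{Functors into vector spaces}

\begin{definition}
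A module is \emph{middle-exact} if $\ker \delta = \im \alpha$ for all $p,q$. It
is \emph{degree 1} if, in addition, $\alpha$ is always injective. It is
\emph{codegree 1} if it is middle-exact and $\delta$ is always surjective.
\end{definition}

In other words, a degree 1 module sends each square
$(p \wedge q,\, p,\, q,\, p \vee q)$ to a pullback, and a codegree 1 module sends
it to a pushout. These squares are the strongly bicartesian 2-cubes in $P$, so
the definitions agree with those of \cite{Hem}. Each of the three properties
holds for $F \oplus F'$ if and only if it holds for both $F$ and $F'$.

If $F$ is middle-exact, then exactness at a pair $(u,0)$ gives the following
lifting property.
\begin{equation}\label{eq:lift}
  \begin{gathered}
  \text{If $u \in F(p)$ and $u_{p \vee q} = 0$, then there is}\\
  \text{$w \in F(p \wedge q)$ with $w_p = u$ and $w_q = 0$.}
  \end{gathered}
\end{equation}

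\subsection{Functors into chain complexes}

\begin{definition}
A functor $X \colon P \to \Ch$ is \emph{homotopy degree 1} if it sends each
square $(p \wedge q,\, p,\, q,\, p \vee q)$ to a homotopy cartesian square.
\end{definition}

The homotopy pullback of such a square is $\hofib(\delta)$, the shifted mapping
cone of $\delta$. Hence, the condition says that $\alpha$ induces a
quasi-isomorphism $X(p \wedge q) \to \hofib(\delta)$. We use two standard facts
about mapping cones \cite[Section 1.5]{Weibel}.
\begin{enumerate}
  \item[(H1)] If $\delta$ is surjective, then $\ker \delta \to \hofib(\delta)$ is
  a quasi-isomorphism. Thus, $X$ is homotopy degree 1 if \eqref{eq:seq} is a
  short exact sequence for all $p,q$.
  \item[(H2)] The sequence
  $H_0 \hofib(\delta) \to H_0X(p) \oplus H_0X(q) \to H_0X(p \vee q)$ is exact.
\end{enumerate}

\section{Middle-exact bipersistence modules}

In this section, we split a middle-exact module into a codegree 1 part and a
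degree 1 part. We first treat modules that vanish at the origin, and then show
how to lower the dimension there.

\begin{lemma}\label{lem:base}
A middle-exact module $F$ with $F(o) = 0$ is degree 1.
\end{lemma}

\begin{proof}
We must show that $\alpha$ is injective. This is clear if $p$ and $q$ are
comparable, so assume that $p = (x',y)$ and $q = (x,y')$ with $x < x'$ and
$y < y'$. Let $u \in F(x,y)$ satisfy $u_p = 0$ and $u_q = 0$.

The points $(x,y)$ and $(0,y')$ have join $q$, so by \eqref{eq:lift}, $u$ is the
image of some $w \in F(0,y)$. Then $w_p = u_p = 0$. The points $(0,y)$ and
$(x',0)$ have join $p$, so by \eqref{eq:lift} again, $w$ is the image of an
element of $F(o) = 0$. Hence, $u = 0$.
\end{proof}

The \emph{support} of a vector $v \in F(o)$ is the set
$\{p \in P : v_p \ne 0\}$. A \emph{death block} is a set $I \times J$, where
$I,J \subseteq [0,\infty]$ are nonempty and down-closed.

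\begin{lemma}\label{lem:rectangle}
Let $F$ be middle-exact, with $0 < \dim F(o) < \infty$. Then some $v \in F(o)$
has a death block as its support.
\end{lemma}

\begin{proof}
For $v \in F(o)$, let $Z(v)$ be the set of points $a$ of the form $(x,0)$ or
$(0,y)$ with $v_a = 0$. Choose $v \ne 0$ so that $Z(v)$ is maximal under
inclusion among nonzero vectors. This is possible because the subspace
$\{u \in F(o) : Z(u) \supseteq Z(v)\}$ drops in dimension whenever $Z(v)$ grows
strictly.

The sets $I = \{x : v_{(x,0)} \ne 0\}$ and $J = \{y : v_{(0,y)} \ne 0\}$ are
nonempty and down-closed, and the support of $v$ lies in $I \times J$. Suppose
that $v_{(x,y)} = 0$ for some $(x,y) \in I \times J$. Applying \eqref{eq:lift} to
$u = v_{(x,0)}$ and $q = (0,y)$, we get $w \in F(o)$ with
\begin{equation*}
  w_{(x,0)} = v_{(x,0)} \ne 0 \qquad \text{and} \qquad w_{(0,y)} = 0.
\end{equation*}
As $v$ is nonzero at $(x,0)$ and at $(0,y)$, every $a \in Z(v)$ lies above one of
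these two points. In the first case $w_a = v_a = 0$, and in the second case
$w_a = 0$ as well. Thus, $Z(w)$ contains $Z(v)$. It also contains $(0,y)$, which
is not in $Z(v)$. Since $w \ne 0$, this contradicts the choice of $v$.
\end{proof}

\begin{lemma}\label{lem:summand}
Let $F$ be middle-exact, and let $v \in F(o)$ have a death block $B$ as its
support. Then the submodule $E$ given by $E(p) = \Fb\, v_p$ is a direct summand
of $F$, and it is codegree 1.
\end{lemma}

\begin{proof}
The poset $B$ is directed, and $v_p \ne 0$ for all $p \in B$, so $v$ has nonzero
image in $\colim_{p \in B} F(p)$. Choose a linear form on this colimit that sends
$v$ to $1$. It amounts to linear forms $\lambda_p \colon F(p) \to \Fb$, for
$p \in B$, that commute with the structure maps and satisfy $\lambda_p(v_p) = 1$.

Set $G(p) = \ker \lambda_p$ for $p \in B$, and $G(p) = F(p)$ for $p \notin B$. As
$B$ is down-closed, $G$ is a submodule. We have $F(p) = E(p) \oplus G(p)$ for
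every $p$, so $F = E \oplus G$.

Being a summand of $F$, the module $E$ is middle-exact. Its structure maps are
surjective, so it is codegree 1.
\end{proof}

\begin{proposition}\label{prop:split}
Let $F$ be middle-exact, with $\dim F(o) < \infty$. Then $F = K \oplus D$, where
$K$ is codegree 1, $D$ is degree 1, and $D(o) = 0$.
\end{proposition}

\begin{proof}
We use induction on $\dim F(o)$. If $F(o) = 0$, take $K = 0$ and apply
Lemma~\ref{lem:base}. Otherwise, Lemmas~\ref{lem:rectangle} and~\ref{lem:summand}
give $F = E \oplus G$, with $E$ codegree 1 and $\dim G(o) = \dim F(o) - 1$. The
summand $G$ is middle-exact, so $G = K' \oplus D$ by induction. Take
$K = E \oplus K'$.
\end{proof}

\begin{example}[Non-example]
An arbitrary vector at the origin will not do. Let $F$ be the direct sum of two
modules that are constantly $\Fb$ on the horizontal axis and on the vertical
axis, respectively, and zero elsewhere. Then $F$ is middle-exact. The support of
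$(1,1) \in F(o)$ is the union of the axes, and the submodule that it generates is
not middle-exact, hence not a summand. The rule in Lemma~\ref{lem:rectangle}
selects a multiple of $(1,0)$ or $(0,1)$ instead.
\end{example}

\section{Lifting to chain complexes}

In this section, we realize modules of (co)degree 1 as homology, using explicit
complexes. No finiteness assumption is needed.

\begin{proposition}\label{prop:lift}
If $K$ is a codegree 1 module and $D$ is a degree 1 module, then
$K \oplus D \cong H_0 \circ X$ for some homotopy degree 1 functor
$X \colon P \to \Ch$.
\end{proposition}

\begin{proof}
Let $X = \widehat K \oplus \widehat D$, where
\begin{align*}
  \widehat K(x,y) &= \Big( K(0,0) \xrightarrow{\ \alpha\ } K(x,0) \oplus K(0,y) \Big)
    && \text{in degrees $1$ and $0$,} \\
  \widehat D(x,y) &= \Big( D(x,\infty) \oplus D(\infty,y) \xrightarrow{\ \delta\ }
    D(\infty,\infty) \Big) && \text{in degrees $0$ and $-1$,}
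\end{align*}
with structure maps induced by those of $K$ and $D$. As $K$ is codegree 1,
$H_0 \widehat K(x,y) = \coker \alpha \cong K(x,y)$. As $D$ is degree 1,
$H_0 \widehat D(x,y) = \ker \delta \cong D(x,y)$. Both isomorphisms are natural
in $(x,y)$.

In each degree, $X$ is a direct sum of modules that depend on at most one
coordinate. For such a module, \eqref{eq:seq} takes the form
\begin{equation*}
  0 \longrightarrow g(s) \longrightarrow g(s) \oplus g(t) \longrightarrow g(t)
  \longrightarrow 0
\end{equation*}
after possibly exchanging $p$ and $q$. Here $g$ is a functor on $[0,\infty]$,
$s \le t$, and the maps are $u \mapsto (u,u_t)$ and $(a,b) \mapsto a_t - b$. This
sequence is exact. Hence, \eqref{eq:seq} is short exact for $X$, and $X$ is
homotopy degree 1 by (H1).
\end{proof}

\section{Characterization of middle exactness}

In this section, we assemble the proof of the theorem and then deduce block
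decomposability.

\begin{theorem}\label{thm:main}
Suppose that $F \colon [0,\infty]^2 \to \Vecs$ is p.f.d., or merely that
$\dim F(0,0) < \infty$. Then these three conditions are equivalent.
\begin{description}
  \item[(i)] $F$ is middle-exact.
  \item[(ii)] $F \cong K \oplus D$, where $K$ is codegree 1 and $D$ is degree 1.
  \item[(iii)] $F \cong H_0 \circ \widehat F$ for some homotopy degree 1 functor
  $\widehat F \colon [0,\infty]^2 \to \Ch$.
\end{description}
\end{theorem}

\begin{proof}
\leavevmode
\begin{description}
  \item[(i) $\implies$ (ii)] This is Proposition~\ref{prop:split}.
  \item[(ii) $\implies$ (iii)] This is Proposition~\ref{prop:lift}.
  \item[(iii) $\implies$ (i)] For all $p,q \in P$, the map $\alpha$ identifies
  $H_0 \widehat F(p \wedge q)$ with $H_0 \hofib(\delta)$. Now apply (H2).
  \qedhere
\end{description}
\end{proof}

\begin{remark}
The only properties of $[0,\infty]$ that we used are that it is totally ordered
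and has a least and a greatest element. The theorem therefore holds over any
product of two such orders.
\end{remark}

A \emph{birth block} is a product of two nonempty up-closed subsets of
$[0,\infty]$. \emph{Vertical} and \emph{horizontal blocks} are the sets
$I \times [0,\infty]$ and $[0,\infty] \times I$, for an interval $I$. If $B$ is a
block of any of the four kinds, the \emph{block module} $\Fb_B$ is constantly
$\Fb$ on $B$ and zero elsewhere.

For the corollary, and only there, we use the one-parameter structure theorem:
every p.f.d.\ functor from a totally ordered set to $\Vecs$ is a direct sum of
interval modules \cite[Theorem 1.2]{BCB}.

\begin{corollary}[\cite{CO,BCB}]
Every p.f.d.\ middle-exact module $F$ over $[0,\infty]^2$ is a direct sum of
block modules.
\end{corollary}

\begin{proof}
Write $F = K \oplus D$ as in Proposition~\ref{prop:split}. By construction, $K$
is a finite direct sum of death block modules.

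For a p.f.d.\ module $G$, let $G^\vee(x,y)$ be the linear dual of $G(1/x,1/y)$,
where $1/0 = \infty$ and $1/\infty = 0$. Then $G^{\vee\vee} \cong G$. This
duality preserves middle exactness, exchanges degree 1 with codegree 1, and
exchanges death blocks with birth blocks. Applying
Proposition~\ref{prop:split} to $D^\vee$ and dualizing, we get
$D \cong C \oplus N$, where $C$ is a finite direct sum of birth block modules and
$N$ is codegree 1.

As $D(o) = 0$, also $N(o) = 0$. Hence, $\delta$ is a natural isomorphism
\begin{equation*}
  N(x,0) \oplus N(0,y) \cong N(x,y).
\end{equation*}
By the structure theorem, applied to $N(-,0)$ and $N(0,-)$, the module $N$ is a
direct sum of vertical and horizontal block modules.
\end{proof}

\end{document}
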